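\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{notelit}{Note on the literature}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\mG{\mathcal{G}}
\newcommand\mH{\mathcal{H}}
\newcommand\mS{\mathcal{S}}
\newcommand\opp{^{\mathrm{opp}}}

\title{Specialness of graph products from an action on paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that the kernel of the projection from a graph product of countable groups to their direct product is special, and that graph products of finite or cyclic groups are virtually cocompact special. We give one short proof of both statements. The graph product acts on the homotopy classes of edge-paths in a cube complex, and this action inverts the map that reads the labels along a path. The argument needs no normal forms, buildings, Bass--Serre theory, classifying spaces or CAT(0) geometry. The same method recovers Kim's criteria for hyperbolic surface subgroups and his embeddings from co-contractions.
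\end{abstract}
\maketitle

\section{Introduction}

Fix a finite simplicial graph $\Gamma$ with vertex set $V$, and a family of groups $\mG=(G_v)_{v\in V}$. The \emph{graph product} $GP(\Gamma,\mG)$ is obtained from the free product of the \emph{vertex groups} $G_v$ by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent. For $F\subseteq V$, let
\[
p_F\colon GP(\Gamma,\mG)\to\prod_{v\in F}G_v
\]
be the projection that kills the remaining vertex groups. The \emph{graph product kernel} is $KP_0(\Gamma,\mG)=\ker p_V$.

Let $\mS$ denote the class of groups containing the fundamental group of a closed hyperbolic surface. Kim~\cite{Kim12} asked which graph products lie in $\mS$. His approach rests on the following theorem, in which \emph{special} has the meaning of Haglund and Wise (Definition~\ref{defn:special}).

\begin{thm}[{\cite[Theorem 3]{Kim12}}]\label{thm:main}
\leavevmode
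\begin{enumerate}
\item If every $G_v$ is countable, then $KP_0(\Gamma,\mG)$ is special.
\item If every $G_v$ is finite or cyclic, then $GP(\Gamma,\mG)$ has a cocompact special subgroup of finite index.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. Both parts concern a subcomplex $Z$ of a product of lines and circles, whose edges carry labels in the vertex groups. One sees from its links that $Z$ is special, so the real task is to identify $\pi_1(Z)$. We do this from the defining presentation alone. An element of $G_v$ acts on homotopy classes of paths in $Z$ by prolonging a path in the direction $v$. The squares of $Z$ make the actions of adjacent vertex groups commute, so the graph product acts. The orbit map of the constant path is then inverse to reading labels.

The method also gives short proofs of the consequences for surface subgroups. Write $GP_m(\Gamma)$ for the graph product in which all vertex groups are cyclic of order $m$, where $2\le m\le\infty$. Thus $A(\Gamma)=GP_\infty(\Gamma)$ and $C(\Gamma)=GP_2(\Gamma)$ are the right-angled Artin and Coxeter groups.

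\begin{thm}[{\cite[Theorem 4]{Kim12}}]\label{thm:surface}
\leavevmode
\begin{enumerate}
\item Every graph product of nontrivial groups over $\Gamma$ lies in $\mS$ exactly when $C(\Gamma)$ does.
\item Some graph product of cyclic groups over $\Gamma$ lies in $\mS$ exactly when $A(\Gamma)$ does.
\item The following are equivalent: $[A(\Gamma),A(\Gamma)]\in\mS$; some $GP_m(\Gamma)$ with $m$ finite lies in $\mS$; some graph product of finite groups over $\Gamma$ lies in $\mS$.
\end{enumerate}
\end{thm}

Let $\Gamma\opp$ be the complement of $\Gamma$, and let $C_n$ be the $n$--cycle. A graph $\Gamma_2$ is a \emph{co-contraction} of $\Gamma_1$ if $\Gamma_2\opp$ arises from $\Gamma_1\opp$ by contracting edges.

\begin{thm}[{\cite[Theorem 5]{Kim12}}]\label{thm:cocont}
For $2\le m\le\infty$ and every co-contraction $\Gamma_2$ of $\Gamma_1$, the group $GP_m(\Gamma_1)$ contains a copy of $GP_m(\Gamma_2)$.
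\end{thm}

\begin{cor}[{\cite[Corollaries 6 and 7]{Kim12}}]\label{cor:cycles}
If $\Gamma$ is $C_n$ or $C_n\opp$ with $n\ge5$, then $\mS$ contains every graph product of nontrivial groups over $\Gamma$.
\end{cor}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:cplx} we construct the action on paths and prove Theorem~\ref{thm:main}, and then deduce Theorem~\ref{thm:surface}. In Section~\ref{sec:cocont} a second action gives Theorem~\ref{thm:cocont} and Corollary~\ref{cor:cycles}. We do not revisit the classification for seven-vertex graphs in~\cite{Kim12}.

\begin{notelit}
\leavevmode
\begin{enumerate}
\item The complexes used for Theorem~\ref{thm:main}, and their labels, are those of Kim~\cite[Section 3]{Kim12}. He inverts the label map on normal forms, which requires Green's normal form theorem~\cite{Green}, and he handles part (2) by a further descent along a covering. Our contribution is to replace both steps by the proof of Theorem~\ref{thm:exact}.
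\item Haglund~\cite{Haglund} had treated finite vertex groups using right-angled buildings. Ruane and Witzel~\cite{RW} reproved (2) for cyclic vertex groups using normal forms, Morse theory and CAT(0) geometry. Huang, Wu and Ye~\cite{HWY} extended (2) to virtually cocompact special vertex groups. They use the commensurability theorem of~\cite{JS}, which they reprove by Bass--Serre theory.
\item The closest recent work is that of Leary and Petrosyan~\cite{LP}, which yields (1). Following Panov and Veryovkin~\cite{PV}, they realize the kernel through a covering of a polyhedral product of classifying spaces, and then change the factors by homotopy equivalences of pairs. From this they deduce a description of the graph product by labeled paths; see also~\cite{Vyl}. Here such a description is proved directly, for a cube complex. The coordinatewise retraction in Lemma~\ref{lem:retract} is a standard device for polyhedral products, used also in~\cite{LP}.
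\item Studying a group through an action defined on its factors is van der Waerden's trick for free products~\cite{vdW}. We act on homotopy classes instead of reduced words, so there are no cancellation cases to check. The exact labelings defined below are covering morphisms of groupoids in the sense of~\cite{Higgins}.
\end{enumerate}
None of these results is used in our proofs.
\end{notelit}

\section{Preliminary on cube complexes and labelings}\label{sec:prelim}

\subsection{Special cube complexes}
The \emph{Salvetti complex} $X_\Gamma$ is the union of the coordinate subtori $(\R/\Z)^\sigma\subseteq(\R/\Z)^V$, where $\sigma$ runs over the sets of pairwise adjacent vertices of $\Gamma$. A combinatorial map of cube complexes is a \emph{local isometry} if it embeds each vertex link as a full subcomplex of the corresponding link in the target.

\begin{defn}[\cite{HW}, in the form used in \cite{Kim12}]\label{defn:special}
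A cube complex admitting a local isometry to a Salvetti complex is \emph{special}, and so is its fundamental group. The fundamental group of a compact special cube complex is \emph{cocompact special}.
\end{defn}

\subsection{Exact labelings}
All paths are edge-paths, and all homotopies fix endpoints. We use the usual description of the fundamental group of a cell complex~\cite[Section 1.2]{Hatcher}: every loop at a vertex is represented by an edge-path, and two edge-paths in a cube complex are homotopic precisely when they differ by insertions and deletions of backtracks and boundaries of squares.

Let $H$ be a group. An \emph{$H$--labeling} of a cube complex assigns an element $w(e)\in H$ to each oriented edge $e$, so that reversing an edge inverts its label and the product of the labels around each square is $1$. The \emph{label} $w(\gamma)$ of a path $\gamma$ is the product of the labels along it. It depends only on the homotopy class of $\gamma$.

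\begin{defn}
An $H$--labeling is \emph{exact} if, for every vertex $x$ and every $h\in H$, exactly one homotopy class of paths starting at $x$ has label $h$.
\end{defn}

\begin{exmp}\label{exmp:exact}
We need two exact labelings of graphs.
\begin{enumerate}
\item \emph{Trees.} Take any tree with vertex set $H$, and label an edge from $x$ to $y$ by $x^{-1}y$. The paths from $x$ with label $h$ are those ending at $xh$, and they form one homotopy class.
\item \emph{The circle.} If $H=\langle t\rangle$ is infinite cyclic, take one vertex and one loop labeled $t$. The paths with label $t^n$ are those of winding number $n$, and they form one homotopy class.
\end{enumerate}
\end{exmp}

\section{Special cube complexes for kernels of projections}\label{sec:cplx}

Put $G=GP(\Gamma,\mG)$, and let $D_v$ be a connected graph with a $G_v$--labeling for each $v\in V$. A cube of $\prod_{v}D_v$ is a product of edges and vertices, and its \emph{directions} are the indices $v$ of the edge factors. Define
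\[
Z=\text{the union of the cubes of }\prod_{v\in V}D_v\text{ whose directions are pairwise adjacent in }\Gamma.
\]
This complex contains all vertices and edges of the product, so it is connected. Give an edge of direction $v$ the label of its projection to $D_v$. The boundary of a square of $Z$ reads $ghg^{-1}h^{-1}$ with $g$ and $h$ in adjacent vertex groups, so we have a $G$--labeling of $Z$.

\begin{thm}\label{thm:exact}
If the labeling of each $D_v$ is exact, then so is the labeling of $Z$.
\end{thm}

\begin{proof}
Fix a vertex of $Z$. Let $\mH$ be the set of homotopy classes of paths starting there, and let $\varepsilon\in\mH$ be the constant path. We must show that $w\colon\mH\to G$ is bijective.

Suppose $\gamma\in\mH$ ends at $x$, and let $g\in G_v$. The copy of $D_v$ through $x$ contains a path from $x$ with label $g$, unique up to homotopy. Append it to $\gamma$ and call the result $\gamma\cdot g$. Uniqueness gives $\gamma\cdot1=\gamma$ and $(\gamma\cdot g)\cdot g'=\gamma\cdot(gg')$, so $G_v$ acts on $\mH$ on the right.

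Now let $u,v$ be adjacent, $g\in G_u$ and $h\in G_v$. Choose paths $\alpha$ in $D_u$ and $\beta$ in $D_v$ that start at $x_u$ and $x_v$ and have labels $g$ and $h$. The copy of $D_u\times D_v$ through $x$ lies in $Z$. The classes $(\gamma\cdot g)\cdot h$ and $(\gamma\cdot h)\cdot g$ prolong $\gamma$ along the two halves of the boundary of the rectangle $\alpha\times\beta$, so they are equal. By the definition of $G$, the actions of the vertex groups therefore extend to an action of $G$.

By construction, $w(\gamma\cdot g)=w(\gamma)g$ for $g$ in a vertex group, and $\gamma e=\gamma\cdot w(e)$ for an edge $e$ leaving the end of $\gamma$. Induction on the length of a word and of a path, respectively, gives
\[
w(\varepsilon\cdot g)=g\quad(g\in G),\qquad \varepsilon\cdot w(\gamma)=\gamma\quad(\gamma\in\mH).
\]
So $g\mapsto\varepsilon\cdot g$ is the inverse of $w$.
\end{proof}

\begin{cor}\label{cor:kernel}
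Let $F\subseteq V$, and suppose $G_v$ is infinite cyclic for $v\notin F$. Take $D_v$ to be any tree with vertex set $G_v$ for $v\in F$, and the circle for $v\notin F$. Then $\pi_1(Z)\cong\ker p_F$.
\end{cor}

\begin{proof}
Use the labelings of Example~\ref{exmp:exact}. The vertex set of $Z$ is $\prod_{v\in F}G_v$, and an edge $e$ starting at $x$ ends at $x\,p_F(w(e))$. Hence a path $\gamma$ starting at $1$ is closed exactly when $w(\gamma)\in\ker p_F$. So the bijection of Theorem~\ref{thm:exact} restricts to an isomorphism $\pi_1(Z,1)\to\ker p_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=V$ in case (1), and let $F=\{v: G_v\text{ is finite}\}$ in case (2). For $v\in F$, list the countable set $G_v$ by consecutive integers, and take as the tree $D_v$ the interval of $\R$ that they span. For $v\notin F$ take the circle. Then $\pi_1(Z)\cong\ker p_F$ by Corollary~\ref{cor:kernel}. In case (2), the complex $Z$ is compact and $\ker p_F$ has finite index. It remains to see that $Z$ is special.

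Each $D_v$ immerses combinatorially in $\R/\Z$. The product of these immersions restricts to a map $Z\to X_\Gamma$ that preserves directions and is injective on the half-edges at each vertex. In both complexes, a set of half-edges at a vertex spans a simplex of the link exactly when their directions are distinct and pairwise adjacent. So each link of $Z$ embeds as a full subcomplex, and the map is a local isometry.
\end{proof}

\begin{rem}
The action in Theorem~\ref{thm:exact} need not preserve any cubical structure. If $G_v=\Z/3$ and $D_v=[0,2]$, the generator moves the end of a path one edge forward from $0$ or $1$, and two edges back from $2$. This freedom is what lets us use an interval for every countable group.
\end{rem}

To compare different vertex groups, note that the complex in Corollary~\ref{cor:kernel} depends only on $\Gamma$ and the graphs $D_v$. The vertices of a tree $D_v$ may be identified with any group of the right cardinality.

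\begin{lem}\label{lem:retract}
Let $Z$ and $Z'$ be built from graphs $D_v\subseteq D'_v$. Suppose that for each $v$, either $D_v=D_v'$ or both are trees. Then $Z$ is a retract of $Z'$, and so $\pi_1(Z)$ embeds in $\pi_1(Z')$.
\end{lem}

\begin{proof}
The nearest-point retraction $D'_v\to D_v$ sends each edge to itself or to a vertex. The product of these retractions can only shrink the set of directions of a cube, so it maps $Z'$ to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Membership in $\mS$ passes to overgroups and to subgroups of finite index. We use Corollary~\ref{cor:kernel} and Lemma~\ref{lem:retract} throughout.

(1) Suppose all $G_v$ are nontrivial. Take a tree $D'_v$ with vertex set $G_v$, and let $D_v$ be one of its edges. Then $\pi_1(Z)$ has finite index in $C(\Gamma)$ and embeds in $\pi_1(Z')\le G$. So $C(\Gamma)\in\mS$ implies $G\in\mS$. The converse is trivial.

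(2) Suppose all $G_v$ are cyclic, and take $Z$ as in the proof of Theorem~\ref{thm:main}(2). Enlarge each interval to $\R$ to obtain $Z'$. Then $\pi_1(Z)$ has finite index in $G$ and embeds in $\pi_1(Z')\le A(\Gamma)$. So $G\in\mS$ implies $A(\Gamma)\in\mS$. The converse is again trivial.

(3) Let $Y$ be the complex with every $D_v=\R$, so that $\pi_1(Y)\cong[A(\Gamma),A(\Gamma)]$. This group is the increasing union of the subgroups $\pi_1(Y\cap[-r,r]^V)$ for integers $r\ge1$, and the $r$th of these embeds in $GP_{2r+1}(\Gamma)$. Surface groups are finitely generated, so the first condition implies the second. The second clearly implies the third. Finally, if all $G_v$ are finite, intervals give a retract of $Y$ whose fundamental group has finite index in $G$. So the third condition implies the first.
\end{proof}

\section{Co-contractions and cycles}\label{sec:cocont}

Let $x$ and $t$ be distinct non-adjacent vertices of $\Gamma$. Form $\Gamma_0$ from $\Gamma$ by deleting $t$, and deleting every edge that joins $x$ to a vertex not adjacent to $t$. Then $\Gamma_0\opp$ is $\Gamma\opp$ with the edge $\{x,t\}$ contracted. The next lemma is \cite[Corollary 22]{Kim12}, where it is proved with amalgams and HNN extensions. The conjugation in our proof appears in~\cite{Kim08} for right-angled Artin groups.

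\begin{lem}\label{lem:cocont}
If $G_t\ne1$, then $H=GP(\Gamma_0,(G_v)_{v\ne t})$ embeds in $G=GP(\Gamma,\mG)$.
\end{lem}

\begin{proof}
Choose $1\ne c\in G_t$. Put $\phi(g)=cgc^{-1}$ for $g\in G_x$, and $\phi(g)=g$ on the other vertex groups of $H$. The neighbors of $x$ in $\Gamma_0$ are adjacent in $\Gamma$ to both $x$ and $t$, so this defines a homomorphism $\phi\colon H\to G$.

Set $S_x=\{c\}$. For $v\ne x,t$, set $S_v=G_t$ if $v$ is adjacent to $t$, and $S_v=\{1\}$ otherwise. Let $g\in G_v$ act on $H\times G_t$ by
\[
(h,s)\cdot g=
\begin{cases}
(h,sg)&\text{if }v=t,\\
(hg,s)&\text{if }v\ne t\text{ and }s\in S_v,\\
(h,s)&\text{otherwise.}
\end{cases}
\]
We check that the actions of $G_u$ and $G_v$ commute when $\{u,v\}$ is an edge of $\Gamma$. If $u=t$, this holds because $S_v=G_t$. If the edge lies in $\Gamma_0$, it holds because $G_u$ and $G_v$ commute in $H$. For the remaining edges it holds because $S_u\cap S_v=\{c\}\cap\{1\}=\varnothing$. Hence $G$ acts.

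Now $(h,1)\cdot\phi(g)=(hg,1)$ for $g$ in each vertex group of $H$, and therefore for all $g\in H$. So $\phi$ is injective.
\end{proof}

Applying the lemma once for each contracted edge proves Theorem~\ref{thm:cocont}.

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Take $\Gamma=C_n$ and every $D_v=[0,1]$. Each vertex link of $Z$ is an $n$--cycle, so $Z$ is a closed connected surface, as in~\cite{SDS}. Its Euler characteristic is $2^n(1-n/2+n/4)<0$. Hence $C(C_n)\in\mS$ by Corollary~\ref{cor:kernel}. Since $C_5\cong C_5\opp$ is a co-contraction of $C_n\opp$, Theorem~\ref{thm:cocont} gives $C(C_n\opp)\in\mS$ as well. Theorem~\ref{thm:surface}(1) finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Green}
E.~R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{Haglund}
F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008), 167--209.

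\bibitem{HW}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Higgins}
P.~J. Higgins, \emph{Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.

\bibitem{HWY}
X.~Huang, X.~Wu and S.~Ye, \emph{Virtual inheritance properties of graph products}, preprint, 2026, arXiv:2606.14148.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Commensurability of graph products}, Algebr. Geom. Topol. \textbf{1} (2001), 587--603.

\bibitem{Kim08}
S.-h. Kim, \emph{Co-contractions of graphs and right-angled Artin groups}, Algebr. Geom. Topol. \textbf{8} (2008), 849--868.

\bibitem{Kim12}
S.-h. Kim, \emph{Surface subgroups of graph products of groups}, 2012, arXiv:1205.3090.

\bibitem{LP}
I.~J. Leary and N.~Petrosyan, \emph{Universal structure of graph product kernels}, preprint, 2026, arXiv:2605.07853.

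\bibitem{PV}
T.~E. Panov and Ya.~A. Veryovkin, \emph{Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups}, Sb. Math. \textbf{207} (2016), 1582--1600.

\bibitem{RW}
K.~Ruane and S.~Witzel, \emph{CAT(0) cubical complexes for graph products of finitely generated abelian groups}, New York J. Math. \textbf{22} (2016), 637--651.

\bibitem{SDS}
H.~Servatius, C.~Droms and B.~Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 573--578.

\bibitem{vdW}
B.~L. van der Waerden, \emph{Free products of groups}, Amer. J. Math. \textbf{70} (1948), 527--528.

\bibitem{Vyl}
F.~Vylegzhanin, \emph{Cartesian subgroups in graph products of groups}, 2024, arXiv:2412.19764.

\end{thebibliography}
\end{document}
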